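\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}

\def\s{\sigma}
\def\De{\Delta}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\F{\mathbb{F}}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\B{\mathcal{B}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\len}{length}

\title{Recognition of toric $\Z/p$-quotients using $\s$-derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
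\maketitle

\begin{abstract}
We use $\s$-derivations to decide when the quotient of a regular scheme by an
automorphism $\s$ of prime order $p$ has toric singularities, in positive and in
mixed characteristic. The condition we find is necessary and sufficient, and it
solves a problem of Totaro. We show that such a quotient is toric whenever it is
a splinter, for instance $F$-regular, and also whenever it is Cohen--Macaulay and
regular in codimension two, for instance Cohen--Macaulay and terminal. We
construct actions of $(\Z/p)^3$ for which both statements fail.
\end{abstract}

\tableofcontents

\section{Introduction}

A cyclic group acting on a regular scheme has a toric quotient when its order is
prime to the residue characteristics. The situation is very different for an
automorphism $\s$ of order $p$ at a fixed point of residue characteristic $p$.
Such actions usually cannot be linearized, they vary in continuous families, and
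their quotients are often not Cohen--Macaulay \cite{Artin,Fogarty,LS}. These wild
quotients appear in the study of regular models of curves and supply many of the
known pathologies of the minimal model program. To work with them one modifies
the scheme equivariantly until the quotient becomes simple. It is therefore
important to recognize a simple quotient from the action alone, without computing
invariants.

Two results of this kind are in use. Let $B$ be a regular local ring with maximal
ideal $\m$, and let $A=B^\s$. Kir\'aly and L\"utkebohmert \cite{KL} proved that
$A$ is regular if $(\s-\id)(B)$ generates a principal ideal; see also
\cite{Wewers}. Totaro \cite[Theorem 2.2]{Totaro} proved that $A$ is regular or a
$\mu_p$-quotient singularity, hence toric, if the residue field is perfect and
there are non-zero $e,s\in\m$ with
\begin{equation}\label{eq:totaro}
(\s-\id)(B)\subseteq eB,\qquad \s(s)-s=es\cdot(\text{unit}),\qquad
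p\in e^{p-1}\m .
\end{equation}
This is the main tool in his construction of terminal threefolds that are not
Cohen--Macaulay, and it is applied again in \cite{BBK}. In \cite[\S2]{Totaro} he
poses the problem of finding a broader condition for toric singularities,
if possible a necessary and sufficient one. He also asks whether the last
hypothesis in \eqref{eq:totaro} can be omitted. We answer both questions.

Our starting point is the work of Hartwig, Larsson and Silvestrov \cite{HLS} on
deformations of the Witt algebra. They showed that the $\s$-derivations of a
unique factorization domain are the multiples of a single operator
\[
\De=\frac{\s-\id}{g},\qquad g=\gcd\big((\s-\id)(B)\big),
\]
that $\De\s=\delta\s\De$ with $\delta=\s(g)/g$, and that $\De$ can take the place
of a vector field. They work over the complex numbers, but these formulas make
sense for our ring $B$. The commutation relation allows us to prove that
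$1,\De,\dots,\De^{p-1}$ is a basis of $\End_A(B)$ over $B$
(Theorem \ref{thm:basis}). The singularity of $A$ is then governed by the linear
part of $\De$. We show that \emph{$A$ is toric if and only if either
$\De(B)\not\subseteq\m$, or $\De$ induces a non-nilpotent endomorphism of
$\m/\m^2$} (Theorem \ref{thm:main}). In the second case the eigenvalues give the
type of the singularity. In all remaining cases $A$ is not even a direct summand
of $B$. No hypothesis on $p$ or on the perfectness of the residue field is needed.

In Section \ref{sec:CM} we apply the criterion to depth. A quotient that is
regular in codimension two turns out to be Cohen--Macaulay only if it is toric
(Theorem \ref{thm:CM}). So the failure of the Cohen--Macaulay property in the
examples of \cite{Totaro} is shared by every non-toric terminal $\Z/p$-quotient of
a regular scheme, in every dimension. The restriction to groups of prime order is
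essential in both theorems. We prove that every purely inseparable quotient of
exponent one of a regular local ring is also the quotient of a regular local ring
by an elementary abelian $p$-group (Theorem \ref{thm:sandwich}). This gives a
factorial, $F$-regular, isolated quotient singularity by $(\Z/p)^3$ that is not
toric. Linear actions behave differently: by a recent theorem of Chen \cite{Chen},
the invariant ring of a linear $p$-group in characteristic $p$ is a direct summand
only if it is a polynomial ring.

Several earlier results should be mentioned here. The case where $g$ is a unit,
so that the action is free in codimension one, was understood in characteristic
$p$: the quotient is not strongly $F$-regular by Yasuda \cite{Yasuda}, and its
depth was bounded by Fogarty \cite{Fogarty}. Our results concern above all the
actions that ramify along a divisor. They are modeled on the theory of $p$-closed
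vector fields, where Theorem \ref{thm:basis} corresponds to a theorem of Yuan
\cite{Yuan}, and where multiplicative singularities and their quotients were
studied by Rudakov and Shafarevich \cite{RS} and by Posva \cite{Posva}. The test
for a direct summand by a twisted trace is used by Broer \cite{Broer} for linear
actions. The regular cover that we construct in Section \ref{sec:criterion} is a
version of Totaro's cover. The new points are that the eigenfunctions needed to
build it always exist, and that its regularity can be proved without a hypothesis
on $p$.

Our methods do not decide whether direct summands are toric for groups of order
$p^2$. It would also be interesting to know, in higher dimension, which actions
can be brought to the toric case by equivariant blowing up.

\section{General results}

\subsection{The generating $\s$-derivation of a regular local ring}
\label{sec:setup}

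We fix some notation. Let $p$ be a prime, and let $B$ be a regular local ring of
dimension $n$ with maximal ideal $\m$ and residue field $k$ of characteristic $p$.
The ring $B$ itself may have characteristic $0$ or $p$. Let $\s$ be an
automorphism of $B$ of order $p$ that acts trivially on $k$, and put $A=B^\s$. We
assume that $B$ is a finite $A$-module. This holds for the local rings of a scheme
of finite type over a noetherian base, when $\s$ acts over that base. The
assumptions on $k$ exclude only points where the quotient is regular or a tame
cyclic quotient singularity.

The ring $A$ is a noetherian normal local domain, with maximal ideal $\m_A$. The
extension $K\subset L$ of the fraction fields of $A$ and $B$ is Galois with group
$\langle\s\rangle$. We denote its trace and norm by $\Tr$ and $\Nm$.

Since $B$ is a unique factorization domain, we can follow \cite{HLS} and put
\[
g=\gcd\big((\s-\id)(B)\big),\qquad \De=\frac{\s-\id}{g},\qquad
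\delta=\frac{\s(g)}{g}=1+\De(g).
\]
Then $\De$ is an $A$-linear endomorphism of $B$ with kernel $A$, and no prime
element divides all its values. The element $\delta\in B$ has norm $1$, so it is a
unit. Direct substitution gives
\begin{equation}\label{eq:rules}
\De(ab)=\De(a)b+\s(a)\De(b),\qquad \De\s=\delta\s\De .
\end{equation}
We extend $A$-linear endomorphisms of $B$ to $K$-linear endomorphisms of $L$, and
identify $b\in L$ with multiplication by $b$. The first rule then reads
\begin{equation}\label{eq:ore}
\De\circ b=\s(b)\De+\De(b).
\end{equation}

Suppose that $\De(B)\subseteq\m$. By \eqref{eq:rules}, $\De$ preserves each $\m^j$
and induces a $k$-linear endomorphism $\De_j$ of $\m^j/\m^{j+1}$. We call $\De_1$
the \emph{linear part} of $\De$. Another choice of $g$ multiplies it by a non-zero
scalar.

\begin{dfn}
We say that $\De$ is \emph{non-singular} if $\De(B)\not\subseteq\m$. If
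$\De(B)\subseteq\m$, we say that $\De$ is of \emph{nilpotent type} when $\De_1$ is
nilpotent, and of \emph{multiplicative type} otherwise.
\end{dfn}

\begin{lem}\label{lem:graded}
Suppose that $\De(B)\subseteq\m$. If $g$ is a unit, then $\De$ is of nilpotent
type. If $g\in\m$, then $\bigoplus_j\De_j$ is the derivation of
$\bigoplus_j\m^j/\m^{j+1}=\operatorname{Sym}_k(\m/\m^2)$ that extends $\De_1$.
Whenever $\De$ is of nilpotent type, every $\De_j$ is nilpotent.
\end{lem}
\begin{proof}
The map induced by $\s$ on $\m^j/\m^{j+1}$ is $k$-linear and its $p$-th power is
the identity, so it is unipotent. If $g$ is a unit, it follows that every $\De_j$
is nilpotent. If $g\in\m$, then $\s(x)-x=g\De(x)\in\m^{j+1}$ for $x\in\m^j$, so
\eqref{eq:rules} induces the ordinary Leibniz rule. The derivation extending a
nilpotent map is nilpotent on each symmetric power.
\end{proof}

\subsection{The algebra generated by $\De$}

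Put $E=\End_A(B)$. Everything that follows rests on the next description of this
algebra.

\begin{thm}\label{thm:basis}
We have
\[
E=\bigoplus_{i=0}^{p-1}B\De^i=\bigoplus_{i=0}^{p-1}\De^i\circ B .
\]
\end{thm}
\begin{proof}
By \eqref{eq:ore},
\begin{equation}\label{eq:triangular}
\s^j=(1+g\De)^j=g\,\s(g)\cdots\s^{j-1}(g)\,\De^j+\text{lower terms},
\end{equation}
where the lower terms form a left $B$-linear combination of $1,\dots,\De^{j-1}$.
The powers of $\s$ are an $L$-basis of $\End_K(L)$, hence so are
$1,\De,\dots,\De^{p-1}$. Write an element of $E$ as $b^{-1}\sum_{i<p}b_i\De^i$,
with $b,b_0,\dots,b_{p-1}\in B$ having no common factor. If $\pi$ is a prime factor
of $b$, then $\sum b_i\De^i$ maps $B$ into $\pi B$. It therefore suffices to prove
the following for each prime element $\pi$. \emph{If $\kappa$ is the fraction field
of $B/\pi B$, then the maps $B\to\kappa$ induced by $1,\De,\dots,\De^{p-1}$ are
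linearly independent over $\kappa$.}

Suppose first that $\pi\nmid g$. The ring homomorphisms $B\to\kappa$ induced by
$1,\s,\dots,\s^{p-1}$ are distinct. Otherwise a generator of $\langle\s\rangle$
would be congruent to the identity modulo $\pi$, and by iteration so would $\s$.
By Dedekind's lemma these $p$ maps are independent. By \eqref{eq:triangular} they
lie in the span of $1,\De,\dots,\De^{p-1}$, which proves the claim.

Suppose now that $\pi\mid g$, so that $\s(b)\equiv b\pmod\pi$ for all $b\in B$.
Choose $y\in B$ with $\pi\nmid\De(y)$. Iterating \eqref{eq:ore} we get
\[
\De^j\circ y=\s^j(y)\De^j+
\Big(\sum_{r=0}^{j-1}\s^{j-1-r}\De\s^r(y)\Big)\De^{j-1}+\text{lower terms}.
\]
The relation $\De\s=\delta\s\De$ shows that the coefficient of $\De^{j-1}$ is
congruent modulo $\pi$ to
\[
\{j\}\,\De(y),\qquad\text{where }\{j\}=1+\delta+\dots+\delta^{j-1}.
\]
Since $\Nm(\delta)=1$, we have $\delta^p=1$ in $\kappa$. If $\delta=1$ in $\kappa$,
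then $\{j\}=j$, which is a unit of $B$ for $0<j<p$. Otherwise $\delta$ has order
$p$ in $\kappa^\times$. In both cases $\{j\}\neq0$ in $\kappa$ for $0<j<p$.

Assume that $\varphi=\sum_{i\le j}\beta_i\De^i$ vanishes as a map $B\to\kappa$,
where $\beta_i\in\kappa$, $\beta_j\neq0$, and $j<p$ is minimal. Evaluation at $1$
shows that $j>0$. The map $\varphi\circ y-y\varphi$ also vanishes. It is a
combination of $1,\dots,\De^{j-1}$ in which $\De^{j-1}$ has the non-zero
coefficient $\beta_j\{j\}\De(y)$. This contradicts the minimality of $j$.

The first equality is proved. The second follows from it, because
$\De^j\circ b=\s^j(b)\De^j+\text{lower terms}$.
\end{proof}

We also need a normalized trace. For $b\in L$ put
\[
\tau(b)=\frac{\Tr(gb)}{\Nm(g)} .
\]

\begin{prop}\label{prop:trace}
The operator $\tau$ has the following properties.
\begin{enumerate}
\item[\emph{i)}] $\De\tau=\tau\De=0$, and
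$\tau=\De^{p-1}+t_{p-2}\De^{p-2}+\dots+t_0$ with $t_i\in B$.
\item[\emph{ii)}] The map $b\mapsto\tau\circ b$ is an isomorphism
$B\to\Hom_A(B,A)$. In particular, $A$ is a direct summand of the $A$-module $B$ if
and only if $\tau(B)=A$.
\item[\emph{iii)}] For $\varphi\in E$, we have $\De\varphi=0$ if and only if
$\varphi\in\tau E$, and $\tau\varphi=0$ if and only if $\varphi\in\De E$.
\end{enumerate}
\end{prop}
\begin{proof}
The values of $\tau$ lie in $K$, and $\Tr\circ(\s-\id)=0$. This gives
$\De\tau=\tau\De=0$. By \eqref{eq:triangular}, the operator
$\tau=\Nm(g)^{-1}\sum_j\s^j(g)\s^j$ has the form stated in i) with $t_i\in L$. Now
$\tau\De=0$ says that $\De^p=-\sum_i t_i\De^{i+1}$. Since $\De^p\in E$,
Theorem \ref{thm:basis} gives $t_i\in B$.

Every $K$-linear map $L\to K$ equals $\tau\circ b$ for a unique $b\in L$. Its
coefficient of $\De^{p-1}$ is $\s^{p-1}(b)$, so it preserves $B$ if and only if
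$b\in B$. This proves ii), and also the first half of iii), because $\De\varphi=0$
means that $\varphi(B)\subseteq A$. Finally, by Theorem \ref{thm:basis} any
$\varphi\in E$ can be written as $b+\De\psi$ with $b\in B$ and $\psi\in E$. Then
$\tau\varphi=\tau\circ b$, which vanishes only for $b=0$.
\end{proof}

\subsection{Toric singularities}

For a noetherian local ring $R$, let $R^{sh}$ denote its strict henselization. We
use Kato's notion of a toric singularity \cite{Kato}, which includes mixed
characteristic, in its \'etale local form. The parameters of the regular stratum
are absorbed into the monoid.

\begin{dfn}
The ring $R$ is \emph{toric} if there are a finitely generated saturated monoid
$P$, of rank $\dim R$ and without non-trivial units, and a homomorphism from $P$ to
the multiplicative monoid of $R^{sh}$, such that the image of $P\setminus\{0\}$
generates the maximal ideal.
\end{dfn}

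\begin{dfn}
The ring $R$ is a \emph{$\mu_p$-quotient singularity of type
$\frac1p(b_1,\dots,b_n)$} if $R^{sh}=C_0$ for a regular local ring
$C=\bigoplus_{j\in\Z/p}C_j$ that is finite over $C_0$, has the same residue field
as $C_0$, and has a regular system of parameters $\xi_i\in C_{b_i}$.
\end{dfn}

Recall that a noetherian domain is a \emph{splinter} if it is a direct summand, as
a module, of each of its module-finite ring extensions. Regular local rings are
splinters by the direct summand theorem of Hochster \cite{Hochster} and Andr\'e
\cite{Andre}. The next lemma is known, and we include its short proof.

\begin{lem}\label{lem:toric}
Regular local rings and $\mu_p$-quotient singularities are toric. A toric local
domain with residue characteristic $p$ is a splinter.
\end{lem}
\begin{proof}
For a regular ring take $P=\N^n$. For a $\mu_p$-quotient take
$P=\{\alpha\in\N^n:\sum b_i\alpha_i\equiv0 \bmod p\}$ and $\alpha\mapsto\xi^\alpha$.
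By Nakayama's lemma $C=C_0[\xi_1,\dots,\xi_n]$, so the maximal ideal of $C$ is
$\sum_{\alpha\neq0}C_0\xi^\alpha$. Taking degree zero shows that $P\setminus\{0\}$
generates the maximal ideal of $C_0$.

Let $R$ be toric. By \cite[Theorem 3.2]{Kato}, the completion of $R^{sh}$ is
$\Lambda[[P]]/(\theta)$, where $\Lambda$ is a Cohen ring and $\theta$ has constant
term $p$. Embed $P$ in some $\N^r$ so that $P=\N^r\cap P^{gp}$. Discarding the
monomials outside $P$ shows that $\Lambda[[P]]/(\theta)$ is a direct summand of
the regular local ring $D=\Lambda[[\N^r]]/(\theta)$. Hence $R\to D$ is pure. If
$R\subseteq R'$ is a finite extension, then $D\to D\otimes_RR'$ is finite and
surjective on spectra. It is therefore injective, and it splits. So
$R\to D\otimes_RR'$ is pure. Then $R\to R'$ is pure, and being finite it splits.
\end{proof}

\subsection{A criterion for toric quotients}\label{sec:criterion}

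We can now state the main result.

\begin{thm}\label{thm:main}
In the setting of Section \ref{sec:setup}, the following conditions are equivalent:
\begin{enumerate}
\item[\emph{1)}] $A$ is toric;
\item[\emph{2)}] $A$ is regular or a $\mu_p$-quotient singularity;
\item[\emph{3)}] $A$ is a splinter;
\item[\emph{4)}] $A$ is a direct summand of the $A$-module $B$;
\item[\emph{5)}] $\De$ is not of nilpotent type;
\item[\emph{6)}] $\De$ is non-singular, or $\Tr(g)/\Nm(g)$ is a unit of $A$.
\end{enumerate}
Moreover, suppose that $\De$ is of multiplicative type, and let $a$ be a non-zero
eigenvalue of $\De_1$. Then $a$ is separable over $k$, the map $\De_1$ is
diagonalizable over $k(a)$ with eigenvalues $ab_1,\dots,ab_n$ where $b_i\in\F_p$,
and $A$ is a $\mu_p$-quotient singularity of type $\frac1p(b_1,\dots,b_n)$.
\end{thm}

\begin{remark}
If $B$ is $F$-finite of characteristic $p$, these conditions are also equivalent
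to strong $F$-regularity of $A$. Indeed, a direct summand of an $F$-finite regular
ring is strongly $F$-regular, and a strongly $F$-regular ring is a splinter
\cite{HH1,HH2}.
\end{remark}

\begin{remark}
Condition 5) can be checked by linear algebra once $g$ is known. At a singular
point of $\De$, condition 6) involves nothing but the orbit of the single
element $g$.
\end{remark}

We prepare for the proof with three lemmas on the multiplicative case.

\begin{lem}\label{lem:fibre}
Let $\De$ be of multiplicative type, and let $a$ be a non-zero eigenvalue of
$\De_1$ in an algebraic closure of $k$. Then $g\in\m$, the set $\m E$ is a
two-sided ideal of $E$, and
\[
E/\m E\cong k[X]/(X^p-a^{p-1}X),\qquad \De\mapsto X .
\]
Moreover $\tau(1)=t_0$ is a unit of $A$, and $\De_1$ is annihilated by
$X^p-a^{p-1}X$.
\end{lem}
\begin{proof}
Lemma \ref{lem:graded} gives $g\in\m$. By \eqref{eq:ore} we have
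$\De\circ\m\subseteq\m E$, and $\De\circ b\equiv b\De\pmod{\m E}$ for $b\in B$.
Hence Theorem \ref{thm:basis} shows that $\m E$ is two-sided and that
$E/\m E=k[X]/(Q)$ with $Q$ monic of degree $p$. From $\tau\De=0$ we get
\[
Q=X^p+\bar t_{p-2}X^{p-1}+\dots+\bar t_0X .
\]
The algebra $E/\m E$ acts on $\m^j/\m^{j+1}$, with $X$ acting as $\De_j$. So
$Q(\De_j)=0$. By Lemma \ref{lem:graded}, the $j$-th power of an eigenvector of
$\De_1$ with eigenvalue $a$ is an eigenvector of $\De_j$ with eigenvalue $ja$.
Thus $Q$ has the $p$ distinct roots $ja$, $j\in\F_p$, and $Q=X^p-a^{p-1}X$. In
particular $\bar t_0=-a^{p-1}\neq0$.
\end{proof}

In the multiplicative case, $\rho=t_0^{-1}\tau$ is therefore an $A$-linear
retraction of $B$ onto $A$. Put
\[
S=\{z\in L^\times : \De(z)/z\in B\},
\]
and for $z\in S$ let $\deg z\in k$ be the residue class of $\De(z)/z$.

\begin{lem}\label{lem:group}
Let $\De$ be of multiplicative type. Then $S$ is a subgroup of $L^\times$, and
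$\deg:S\to(k,+)$ is a homomorphism with kernel $K^\times B^\times$. For $z\in S$
we have $z\circ E\circ z^{-1}=E$.
\end{lem}
\begin{proof}
Write $w(z)=\De(z)/z$, so that $\s(z)/z=1+gw(z)$. Then
\[
w(zz')=w(z)+w(z')+gw(z)w(z'),\qquad w(z^{-1})=-\frac{w(z)}{1+gw(z)} .
\]
Since $g\in\m$, these formulas show that $S$ is a group and $\deg$ a homomorphism.
Its kernel contains $K^\times$, and it contains $B^\times$ because
$\De(B)\subseteq\m$. By \eqref{eq:ore},
\begin{equation}\label{eq:conj}
z^{-1}\circ\De\circ z=(1+gw(z))\De+w(z).
\end{equation}
Conjugation by elements of $S$ fixes $B$, so by Theorem \ref{thm:basis} it
preserves $E$.

Let $\deg z=0$. By \eqref{eq:conj}, conjugation by $z$ induces the identity on
$E/\m E$. So $z\circ\rho\circ z^{-1}\equiv\rho\pmod{\m E}$. Evaluating at $1$ we
find $z\rho(z^{-1})\in1+\m$. As $\rho(z^{-1})\in K$, this proves that
$z\in K^\times B^\times$.
\end{proof}

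\begin{lem}\label{lem:eigen}
Let $\De$ be of multiplicative type with $a=1$, and let $A$ be henselian. Then $S$
contains an element of degree $1$, and it contains a regular system of parameters
$x_1,\dots,x_n$ of $B$ whose degrees are the eigenvalues $b_1,\dots,b_n$ of $\De_1$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:fibre}, $E/\m E$ is a product of $p$ copies of $k$, indexed by
the roots $j\in\F_p$ of $X^p-X$. We have $(\m E)^r=\m^rE\subseteq\m_AE$ for large
$r$, and $E$ is a finite algebra over the henselian ring $A$. So the primitive
idempotents of $E/\m E$ lift to idempotents $e_j\in E$ \cite{Azumaya}. The left
$B$-module $Ee_j$ is a direct summand of $E$, and its reduction modulo $\m$ is
spanned by $e_j$. By Nakayama's lemma $Ee_j=Be_j$. Hence
\[
\De e_j=\lambda_je_j\quad\text{with }\lambda_j\in B,\quad\lambda_j\equiv j\pmod\m .
\]
Every non-zero element of $e_j(B)$ thus belongs to $S$ and has degree $j$. For
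$j=1$ this gives the first assertion. On $\m/\m^2$ the idempotent $e_j$ acts as the
projection onto the $j$-eigenspace of $\De_1$. Lift an eigenbasis to $\m$, and
apply $e_{b_i}$ to the $i$-th lift. This gives the required $x_i$.
\end{proof}

We now prove Theorem \ref{thm:main}.

\begin{proof}
Lemma \ref{lem:toric} gives 2) $\Rightarrow$ 1) $\Rightarrow$ 3), and
3) $\Rightarrow$ 4) is clear.

We show that 4) implies 5). Let $\varphi:B\to A$ be an $A$-linear retraction.
Since $\varphi(1)=1$, Theorem \ref{thm:basis} gives
$\varphi=1+\sum_{i\geq1}c_i\De^i$ with $c_i\in B$. If $\De$ were of nilpotent type,
then by Lemma \ref{lem:graded} the map $\varphi$ would induce a unipotent
endomorphism of every $\m^j/\m^{j+1}$. By Krull's intersection theorem it would be
injective. This is impossible for a retraction onto a proper submodule.

Next we show that 5) implies 2). If $\De$ is non-singular, then $(\s-\id)(B)$
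generates the ideal $gB$, and $A$ is regular by \cite[Theorem 2]{KL}. So let $\De$
be of multiplicative type. The assertions about $a$ and $\De_1$ follow from
Lemma \ref{lem:fibre}, because $X^p-a^{p-1}X$ is separable.

We may assume that $A$ is strictly henselian. Indeed, $\Nm(b)\equiv b^p\pmod\m$,
so $k$ is purely inseparable over $A/\m_A$. Hence $B'=B\otimes_AA^{sh}$ is local
and flat over $B$ with maximal ideal $\m B'$. It is therefore regular, its residue
field is separably closed, and its ring of invariants is $A^{sh}$. No prime of $B'$
of height one contains $\De(B)$, by going down. So $g$ remains a greatest common
divisor, and $\De_1$ changes only by extension of scalars. After this reduction
$a\in k$, and we multiply $g$ by a unit so that $a=1$.

Choose $y\in S$ of degree $1$ and parameters $x_i\in S$ as in
Lemma \ref{lem:eigen}, and represent their degrees $b_i$ by integers between $0$
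and $p-1$. By Lemma \ref{lem:group} we can multiply each $x_i$ by a unit so that
$x_i\in Ky^{b_i}$. By the same lemma there is $f\in B^\times$ with $y^p\in Kf$.
For $j\in\Z$ put
\[
M_j=B\cap Ky^j,\qquad \rho_j=y^j\circ\rho\circ y^{-j}.
\]
Then $M_0=A$, $M_iM_j\subseteq M_{i+j}$ and $M_{j+p}=fM_j$. If $p\nmid j$, then
$M_j\subseteq\m$, since units have degree zero. Lemma \ref{lem:group} gives
$\rho_j\in E$, so $\rho_j$ is a projection of $B$ onto $M_j$.

With an indeterminate $t$, define
\[
C=\Big(\bigoplus_{j\in\Z}M_jt^j\Big)\Big/(ft^p-1)\;\cong\;
\bigoplus_{j=0}^{p-1}M_jt^j .
\]
This is a $\Z/p$-graded ring, finite over $C_0=A$, and so of dimension $n$. For
$0<j<p$ and $z\in M_j$, we have $(zt^j)^p=z^pf^{-j}\in\m_A$. Hence $C$ is local,
with maximal ideal
\[
\m_A\oplus M_1t\oplus\dots\oplus M_{p-1}t^{p-1}
\]
and with the same residue field as $A$. We claim that the elements
$\xi_i=x_it^{b_i}$ generate this ideal. Let $z\in M_j\cap\m$, and write
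$z=\sum_i\beta_ix_i$ with $\beta_i\in B$. Since $\rho$ is $K$-linear and
$x_iy^{-b_i}\in K$,
\[
z=\rho_j(z)=\sum_iy^j\rho(\beta_ix_iy^{-j})=\sum_ix_i\,\rho_{j-b_i}(\beta_i).
\]
Therefore $zt^j=\sum_i\xi_i\cdot\rho_{j-b_i}(\beta_i)t^{j-b_i}$, as claimed. So $C$
is regular with parameters $\xi_i$ of degrees $b_i$. This proves 2) and the
assertion about the type.

Conditions 1)--5) are now equivalent. Since $\tau(1)=\Tr(g)/\Nm(g)$,
Lemma \ref{lem:fibre} shows that 5) implies 6). Conversely, if $\De$ is
non-singular then 5) holds, and if $\tau(1)$ is a unit then 4) holds by
Proposition \ref{prop:trace}.
\end{proof}

\section{Examples}

\subsection{Actions of prime order}

We first return to \eqref{eq:totaro}. Suppose that $e,s\in\m$ are non-zero, that
$(\s-\id)(B)\subseteq eB$, and that $\s(s)-s=esu$ for a unit $u$. Then $g=ee'$ with
$e'\in B$, and $e'\De(s)=us$. Choose $j$ with $s\in\m^j\setminus\m^{j+1}$. If
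$\De(B)\subseteq\m$, the class of $s$ is an eigenvector of $\De_j$ with non-zero
eigenvalue. By Lemma \ref{lem:graded}, $\De$ is not of nilpotent type. Theorem
\ref{thm:main} now answers Totaro's second question.

\begin{thm}\label{thm:totaro}
If there are non-zero $e,s\in\m$ with $(\s-\id)(B)\subseteq eB$ and
$\s(s)-s=es\cdot(\text{unit})$, then $A$ is regular or a $\mu_p$-quotient
singularity. The hypotheses that $p\in e^{p-1}\m$ and that $k$ is perfect are not
needed.
\end{thm}

\begin{example}
Let $\zeta$ be a primitive $p$-th root of unity, let
$B=\Z_p[\zeta][[x_1,\dots,x_r]]$, and let $\s(x_i)=\zeta^{b_i}x_i$, with at least
two of the $b_i$ prime to $p$. Then $g=\zeta-1$, and $\De_1$ is diagonal with
entries $0,b_1,\dots,b_r$. The element $\Tr(g)/\Nm(g)=p/(\zeta-1)^{p-1}$ is a unit.
We recover the singularity $\frac1p(0,b_1,\dots,b_r)$, although the last condition
in \eqref{eq:totaro} fails for $e=g$.
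\end{example}

\begin{example}
Let $B=k[[x,y]]$, with $\s(x)=x/(1+x)$ and $\s(y)=(1+x)^by$, where $0<b<p$. Then
$g=x$ and $\De_1$ is diagonal with entries $-1,b$. So $A$ has type
$\frac1p(-1,b)$.
\end{example}

\begin{example}
Let $B=k[[x,y,z,w]]$, where $\s$ fixes $z$ and $w$, $\s(x)=x+z^2$ and
$\s(y)=y+zw$. The action ramifies along the divisor $g=z$. The linear part sends
$x$ to $z$ and $y$ to $w$, and it kills $z$ and $w$. It is nilpotent, so $A$ is
neither toric nor a splinter.
\end{example}

\subsection{Several commuting automorphisms}\label{sec:several}

In this subsection we leave the setting of Section \ref{sec:setup}. We shall turn
inseparable quotients into Galois quotients by means of the familiar degeneration
of the equation $T^p-c^{p-1}T=a$ to $T^p=a$, which also underlies the examples in
\cite{Artin,LS}. If $c$ is sufficiently divisible, the quotient can be kept fixed
while the cover remains regular.

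\begin{thm}\label{thm:sandwich}
Let $A\subseteq B_0$ be a finite extension of degree $p^r$ of noetherian local
domains of characteristic $p$ and positive dimension. Suppose that $A$ is normal,
$B_0$ is regular and $B_0^p\subseteq A$. Then there is a regular local $A$-algebra
$B$ with a faithful action of $G=(\Z/p)^r$ such that $B^G=A$. Moreover, there is an
isomorphism of $A$-modules $B\cong B_0$ that preserves $1$.
\end{thm}
\begin{proof}
Let $K\subseteq L_0$ be the fraction fields. Choose $t_1,\dots,t_r\in B_0$ such
that the monomials $t^\alpha$, $0\le\alpha_i<p$, form a $K$-basis of $L_0$. Put
$a_i=t_i^p\in A$ and $F=\bigoplus At^\alpha\subseteq B_0$. Choose a non-zero
$f\in\m_A$ with $fB_0\subseteq F$. Put $c=f^4$ and
\[
L=K[T_1,\dots,T_r]/(T_i^p-c^{p-1}T_i-a_i : 1\le i\le r).
\]
Identify $L$ with $L_0$ as a vector space by $T^\alpha\mapsto t^\alpha$, and denote
the product of $L$ by $*$. On $F$ the two products agree modulo $cF$. Hence
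\[
b*b'-bb'\in cf^{-2}F\subseteq f^2B_0\qquad\text{for }b,b'\in B_0 .
\]
So the module $B_0$, equipped with $*$, is a finite $A$-algebra $B$, and
$B/f^2B=B_0/f^2B_0$ as rings. It follows that $B$ is local. Since $f^2$ lies in the
squares of both maximal ideals, $B$ and $B_0$ have the same embedding dimension.
They also have the same dimension, so $B$ is regular.

In particular $L=B\otimes_AK$ is a field, and $B$ is the integral closure of $A$ in
$L$. The translations $T_i\mapsto T_i+j_ic$, with $j_i\in\F_p$, make $L/K$ a Galois
extension with group $G$. They preserve $B$, and $B^G=B\cap K=A$.
\end{proof}

\begin{example}\label{ex:three}
Let $k$ be algebraically closed of characteristic $p$, and let
$B_0=k[[u_1,v_1,u_2,v_2]]$. Put $x_i=u_i^p$, $y_i=v_i^p$, $z=u_1v_1+u_2v_2$, and
$R=k[[x_1,y_1,x_2,y_2]]$. Consider
\[
A=R[z]\cong k[[x_1,y_1,x_2,y_2,z]]/(z^p-x_1y_1-x_2y_2).
\]
This is an isolated hypersurface singularity of dimension $4$. So it is normal and
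Cohen--Macaulay, and it is factorial by \cite[XI, Corollaire 3.14]{SGA2}.

The ring $A$ is not toric. Otherwise $A\cong k[[P]]$ by \cite[Theorem 3.2]{Kato}.
A comparison of lowest terms in a monomial order shows that the indecomposable
elements of $P$ give irreducible, pairwise non-associated elements of $k[[P]]$.
Unique factorization would then force $P$ to be free, and $A$ to be regular.

On the other hand, $A$ is a direct summand of $B_0$. The monomials with exponents
less than $p$ form an $R$-basis of $B_0$. Let $\theta:B_0\to R$ take the
coefficient of $(u_1v_1)^{p-1}$. Then $\theta(z^j)=0$ for $j<p-1$ and
$\theta(z^{p-1})=1$, so $\theta|_A$ is a basis of the $A$-module $\Hom_R(A,R)$.
The map $B_0\to\Hom_R(A,R)\cong A$ that sends $b$ to $(\theta\circ b)|_A$ is an
$A$-linear retraction.

By Theorem \ref{thm:sandwich}, $A$ is the ring of invariants of an action of
$(\Z/p)^3$ on a regular local ring, and it is a direct summand of that ring. Thus
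the implication 4) $\Rightarrow$ 1) of Theorem \ref{thm:main} fails for this group,
for every $p$. So does the equivalence in Theorem \ref{thm:CM} below.
\end{example}

\section{Cohen--Macaulay quotients}\label{sec:CM}

We return to the setting of Section \ref{sec:setup}. By
Proposition \ref{prop:trace} and Theorem \ref{thm:main}, $A$ fails to be toric
exactly when the ideal $\tau(B)$ is proper. In this section we bound the depth of
$A$ at a minimal prime $\p$ of this ideal.

\subsection{Local cohomology of the quotient}

Localize $A$, $B$ and $E$ at $\p$, keeping the same notation until
Theorem \ref{thm:CM}. Put $d=\dim A$ and $U=\Spec A\setminus\{\p\}$. The $A$-module
$B$ has depth $d$. For a left $E$-module $M$ define
\[
H^+(M)=\ker(\De|_M)/\tau M,\qquad H^-(M)=\ker(\tau|_M)/\De M .
\]
Proposition \ref{prop:trace} says that $H^\pm(E)=0$. For $\q\in U$, the ring $A_\q$
is a direct summand of $B_\q$. So $B_\q=\Hom(A_\q,B_\q)$ is a direct summand of the
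left $E_\q$-module $E_\q$, and $H^\pm(B)_\q=0$. Thus $H^\pm(B)$ have finite length,
and
\begin{equation}\label{eq:nonzero}
H^+(B)=A/\tau(B)\neq0 .
\end{equation}

\begin{lem}\label{lem:loccoh}
If $d\geq3$, then $H^2_\p(A)\cong H^-(B)$, and $H^+(B)$ embeds in $H^3_\p(A)$.
\end{lem}
\begin{proof}
Let $Z=\ker(\tau|_B)$, and consider the exact sequences
\begin{align*}
&0\to\tau(B)\to A\to H^+(B)\to0, & &0\to Z\to B\to\tau(B)\to0,\\
&0\to\De(B)\to Z\to H^-(B)\to0, & &0\to A\to B\to\De(B)\to0 .
\end{align*}
We have $H^i_\p(B)=0$ for $i\le2$. Since $A$ is normal, $H^i_\p(A)=0$ for $i\le1$.
The first two sequences give $H^0_\p(Z)=H^1_\p(Z)=0$ and
$H^2_\p(Z)\cong H^1_\p(\tau(B))\cong H^+(B)$. The third then gives
$H^1_\p(\De(B))\cong H^-(B)$ and $H^2_\p(\De(B))\cong H^+(B)$. The fourth gives an
isomorphism $H^1_\p(\De(B))\cong H^2_\p(A)$ and an injection
$H^2_\p(\De(B))\to H^3_\p(A)$.
\end{proof}

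\subsection{Isolated singularities}

When the singularity is isolated we can say more, by computing a Herbrand
difference.

\begin{lem}\label{lem:herbrand}
If $d\geq2$ and $U$ is regular, then $H^+(B)$ and $H^-(B)$ have the same length.
\end{lem}
\begin{proof}
For a finite $E$-module $M$ with $H^\pm(M)$ of finite length, put
\[
h(M)=\len H^+(M)-\len H^-(M).
\]
The six-term exact sequence shows that $h$ is additive on short exact sequences.
It vanishes on modules of finite length.

Since $B$ is Cohen--Macaulay and $U$ is regular, $B$ defines a vector bundle $\B$
of rank $p$ on $U$. For a vector bundle $V$ on $U$, let
$M_V=\Gamma(U,\B\otimes V)$. As $U$ is quasi-affine, $V$ embeds in a trivial
bundle. So $M_V$ is an $E$-submodule of some $B^r$, and it is finite. At each point
of $U$ it is a direct sum of copies of $B$, so $H^\pm(M_V)$ have finite length. The
functor $V\mapsto M_V$ is left exact, and it is right exact up to modules of finite
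length. Hence $V\mapsto h(M_V)$ defines a homomorphism $\chi:K_0(U)\to\Z$.

Let $x=[\B^\vee]$. Since $B$ and $E\cong B^p$ have depth at least $2$, we have
$M_{\mathcal O}=B$ and $M_{\B^\vee}=E$. So $\chi(1)=h(B)$ and $\chi(x)=h(E)=0$.
Proposition \ref{prop:trace} gives $\B^\vee\cong\B$, and Theorem \ref{thm:basis}
gives $\B\otimes\B^\vee\cong\B^p$. Thus $x^2=px$, and therefore
\[
(x-p)^{r+1}=(-p)^r(x-p)\qquad\text{for }r\geq0 .
\]
On a connected noetherian scheme of finite dimension with an ample line bundle,
every class of rank zero in $K_0$ is nilpotent \cite[V, \S3]{FL}. It follows that
$x-p$ is a torsion element. So $p\,h(B)=\chi(p)=\chi(x)=0$.
\end{proof}

We now undo the localization and collect the results.

\begin{thm}\label{thm:CM}
In the setting of Section \ref{sec:setup}, let $\p$ be a minimal prime of
$\tau(B)$. Then $\depth A_\p\le3$, and $\depth A_\p\le2$ if $A_\p$ is regular
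outside its closed point. If $A$ is regular in codimension two, then $A$ is
Cohen--Macaulay if and only if it is toric.
\end{thm}
\begin{proof}
For the bounds we may assume that $\dim A_\p\geq3$. The first follows from
\eqref{eq:nonzero} and Lemma \ref{lem:loccoh}. For the second,
Lemma \ref{lem:herbrand} gives $H^-(B_\p)\neq0$, and so $H^2_\p(A_\p)\neq0$.

If $A$ is toric, it is a direct summand of the Cohen--Macaulay $A$-module $B$, and
hence Cohen--Macaulay. Conversely, suppose that $A$ is Cohen--Macaulay and regular
in codimension two, but not toric. Choose a minimal prime $\p$ of $\tau(B)$. By the
first bound it has height at most $3$. If $A_\p$ were regular, then $B_\p$ would be
free over it with $1$ as part of a basis, contradicting $\tau(B)\subseteq\p$. So
$\p$ has height $3$, and $A_\p$ is regular outside its closed point. This
contradicts the second bound.
\end{proof}

\begin{remark}
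Terminal singularities are regular in codimension two \cite[Theorem 2.29]{Kollar}.
Hence, if $A$ is terminal, it is Cohen--Macaulay if and only if it is regular or a
$\mu_p$-quotient singularity. Theorem \ref{thm:main} decides this from the linear
part of $\De$.
\end{remark}

\begin{remark}
Regularity in codimension two cannot be omitted from Theorem \ref{thm:CM}. An
action on a surface with an isolated fixed point has $g=1$. Its quotient is normal,
hence Cohen--Macaulay, but it is not toric by Lemma \ref{lem:graded} and
Theorem \ref{thm:main}.
\end{remark}

\end{document}
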